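\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\title{Packing chromatic number of almost all cubic graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em packing chromatic number} $\chi_p(G)$ is the least $k$ for which the vertices of $G$ can be colored with $1,\ldots,k$ so that distinct vertices of color $i$ are always more than $i$ apart. Balogh, Kostochka and Liu proved that for fixed $k$ and $g\geq 2k+2$, almost every cubic graph of girth at least $g$ has $\chi_p>k$. We give a short proof of this theorem. It consists of one first moment count and one edge count, uses no result on the independence number of random cubic graphs, and can be checked by hand.
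\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is {\em $i$-independent} if its pairwise distances all exceed $i$. A {\em packing $k$-coloring} splits $V(G)$ into classes $C_1,\ldots,C_k$ with $C_i$ being $i$-independent for every $i$, and the {\em packing chromatic number} $\chi_p(G)$ is the least $k$ that admits such a coloring. The parameter goes back to Goddard, Hedetniemi, Hedetniemi, Harris and Rall~\cite{GHHHR}; see~\cite{BFKR} for a survey. By a result of Sloper~\cite{S}, it is unbounded on graphs of maximum degree $4$.

Maximum degree $3$ turned out to be harder. Cubic graphs with $\chi_p=13$ and $\chi_p=14$ were found in~\cite{GT} and~\cite{BKRW}. Then Balogh, Kostochka and Liu~\cite{BKL} showed that there is no upper bound, by proving the following theorem for $k\geq 12$ and $g\geq 2k+2$.

\begin{theo}\label{main}
Fix integers $k\geq 4$ and $g>k$. Then $\chi_p(G)>k$ for almost every $n$-vertex cubic graph $G$ of girth at least $g$.
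\end{theo}

Bre\v sar and Ferme~\cite{BF} later built explicit subcubic graphs with unbounded $\chi_p$. Their graphs have short cycles, and their argument does not give Theorem~\ref{main}.

The purpose of this note is a simpler proof of Theorem~\ref{main}. We keep the plan of~\cite{BKL}, which is to bound the colors $1$, $2$ and $4$ together and the other colors one at a time. The proof in~\cite{BKL} uses McKay's bound $0.45537n$ on the independence number~\cite{M}, separate enumerations for even and odd colors, ten machine evaluations, a further lemma for the colors beyond $11$, and a classification of the neighborhoods of the vertices of color $4$. We make three changes.
\begin{itemize}
\item We count in the subdivision of the graph. There a single formula covers both parities.
\item We expand the resulting exponent in a power series. Its first term handles all colors $i\geq 8$ at once and leaves enough room to drop McKay's theorem. Only the colors $3,5,6,7$ need individual attention, and each reduces to a comparison of two integers.
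\item We bound the colors $1,2,4$ in a few lines, by noting that the colors $1$ and $2$ induce stars, each joined to color $4$ by at most one edge.
\end{itemize}
First moment bounds of this type are due to Bollob\'as~\cite{B2} for independent sets; for $i$-independent sets see also Beis, Duckworth and Zito~\cite{BDZ}. The exponent that we obtain agrees with the two exponents in~\cite{BKL}.

Section~2 sets up the Configuration model, from which we quote one standard fact. Section~3 shows that the colors other than $1,2,4$ cover less than $29n/105$ vertices. Section~4 shows that the colors $1,2,4$ cover at most $13n/18$ vertices. In Section~5 we add these bounds, and then remark that the condition $g>k$ can be removed.

\section{Preliminaries}

\subsection{Notation}

Throughout, $n$ is even and tends to infinity, and $[n]=\{1,\ldots,n\}$. As in~\cite{BKL}, $\mathcal G_g(n)$ consists of the cubic graphs on $[n]$ with girth at least $g$, and $c_i(G)$ is the largest size of an $i$-independent set in $G$. ``Almost every'' means all but a fraction $o(1)$. The number of edges of $G$ with both ends in $X$ is $e(X)$. The {\em subdivision} $S(G)$ is obtained by placing one new node on each edge of $G$.

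We write $(r)_s=r(r-1)\cdots(r-s+1)$, and for $0\leq t<1$ we put
\begin{equation}\label{L}
L(t)=t+(1-t)\ln(1-t)=\sum_{j\geq 2}\frac{t^j}{j(j-1)}.
\end{equation}
If $r\to\infty$ and $s/r\to t<1$, then Stirling's formula gives
\begin{equation}\label{stirling}
(r)_s=r^s\exp\bigl(-rL(t)+o(r)\bigr).
\end{equation}

\subsection{The Configuration Model}

Take the elements of $[n]$ as {\em vertex nodes}, each with three {\em points}, and take $3n/2$ {\em edge nodes}, each with two points. Let $F$ be a uniformly random bijection between the $3n$ points of the vertex nodes and the $3n$ points of the edge nodes. Join two nodes by a {\em link} for each pair of their points matched by $F$. The result is the subdivision of a cubic multigraph $\pi(F)$ on $[n]$.

The edge nodes pair up the points of the vertex nodes, and all pairings are equally likely. So $\pi(F)$ is the usual Configuration model of Bollob\'as~\cite{B1}. In particular, all simple cubic graphs on $[n]$ have the same probability.

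\begin{theo}[Bollob\'as~\cite{B1}, Wormald~\cite{W}]\label{BW}
For fixed $g\geq 3$, the probability that $\pi(F)\in\mathcal G_g(n)$ tends to a positive limit.
\end{theo}

Hence a property that $\pi(F)$ has with probability $1-o(1)$ is shared by almost every graph in $\mathcal G_g(n)$.

\section{Bounds for $c_3,c_5,c_6,\ldots$}

\begin{defn}
A set $C$ of vertices in a cubic multigraph $G$ is {\em $i$-spread} if the balls of radius $i$ in $S(G)$ with centers in $C$ are pairwise disjoint and each of them induces a tree.
\end{defn}

Subdividing doubles all lengths. So if two of these balls meet, their centers are at distance at most $i$ in $G$. If a ball does not induce a tree, then, $S(G)$ being bipartite, it contains a cycle of length at most $2i$, which comes from a cycle of length at most $i$ in $G$. Therefore
\begin{equation}\label{spread}
\mbox{\em if the girth of $G$ exceeds $i$, then every $i$-independent set is $i$-spread.}
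\end{equation}

Given $i\geq 2$, let $u=2^{\lfloor i/2\rfloor}$ and
$$
(p,q,\alpha,\beta)=\begin{cases}
(3u-2,\;2u-2,\;1,\;3/2)&\mbox{if $i$ is even,}\\
(4u-2,\;3u-2,\;3/2,\;2)&\mbox{if $i$ is odd.}
\end{cases}
$$
In both cases
\begin{equation}\label{ident}
0<q<p<3\cdot 2^{i/2},\qquad \alpha p-\beta q=1,\qquad \alpha p^2-\beta q^2=3\cdot 2^i-2.
\end{equation}

\begin{lemma}\label{count}
Fix $i\geq 2$ and $0<x<1/p$ such that
\begin{equation}\label{cond}
\alpha L(px)-\beta L(qx)>x(1-\ln x).
\end{equation}
Then with probability $1-o(1)$, all $i$-spread sets in $\pi(F)$ have size less than $xn$.
\end{lemma}

\begin{proof}
Let $m=\lceil xn\rceil$ and let $Y$ be the number of $i$-spread sets of size $m$. Subsets of $i$-spread sets are $i$-spread, so it suffices to show that $\mathbb EY\to 0$.

Consider a ball of radius $i$ around a vertex node, and suppose that it induces a tree. Its levels have sizes $1,3,3,6,6,12,12,\ldots$. Thus it has $a=3u-2$ vertex nodes, $b$ edge nodes and $\ell=a+b-1$ links, where $b=3u-3$ for even $i$ and $b=6u-3$ for odd $i$. Note that
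\begin{equation}\label{triple}
\Bigl(a,\;\frac{2b}{3},\;\frac{\ell}{3}\Bigr)=\begin{cases}(p,q,q)&\mbox{if $i$ is even,}\\ (q,p,q)&\mbox{if $i$ is odd.}\end{cases}
\end{equation}

Fix an $m$-set $C\subseteq[n]$, and reveal $F$ by a breadth-first search from $C$ to depth $i$, exposing the partner of one point at each step. If $C$ is $i$-spread, then the search takes $\ell m$ steps, and each step enters a new node through one of its points. Of these nodes, $(a-1)m$ are vertex nodes and $bm$ are edge nodes. So there are at most
$$(n-m)_{(a-1)m}\,3^{(a-1)m}\cdot(3n/2)_{bm}\,2^{bm}$$
such runs of the search. Each run prescribes $\ell m$ values of $F$, and so has probability $1/(3n)_{\ell m}$. Summing over the $(n)_m/m!$ sets $C$ and applying~\eqref{stirling} three times, we get
\begin{align*}
\mathbb EY&\leq\frac{(n)_{am}\,3^{(a-1)m}\,(3n/2)_{bm}\,2^{bm}}{m!\,(3n)_{\ell m}}\\
&=\frac{n^m}{m!}\exp\Bigl(-n\Bigl[L(ax)+\frac32L\Bigl(\frac{2bx}{3}\Bigr)-3L\Bigl(\frac{\ell x}{3}\Bigr)\Bigr]+o(n)\Bigr).
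\end{align*}
By~\eqref{triple}, the expression in square brackets equals $\alpha L(px)-\beta L(qx)$. Also, $n^m/m!=\exp\bigl(nx(1-\ln x)+o(n)\bigr)$. Hence~\eqref{cond} yields $\mathbb EY\to0$.
\end{proof}

We apply the lemma with
$$
x_3=\frac17,\quad x_5=\frac1{20},\quad x_6=\frac1{32},\quad x_7=\frac1{54},\quad\mbox{and}\quad x_i=\frac1{70}\Bigl(\frac47\Bigr)^{i-8}\ \mbox{ for } i\geq 8.
$$
Since $x_6+x_7=43/864<1/20$ and $\sum_{i\geq8}x_i=1/30$,
\begin{equation}\label{sum}
x_3+\sum_{i\geq5}x_i<\frac17+\frac1{20}+\frac1{20}+\frac1{30}=\frac{29}{105}.
\end{equation}

\begin{corl}\label{large}
Fix $i\in\{3,5,6,7,\ldots\}$ and $g>i$. Then $c_i(G)<x_in$ for almost every $G\in\mathcal G_g(n)$.
\end{corl}

\begin{proof}
By~\eqref{spread} and Theorem~\ref{BW}, we only have to check that $x=x_i$ satisfies the hypotheses of Lemma~\ref{count}.

\medskip
{\bf Case 1:} $i\geq 8$. Here $px_i<3\cdot2^{i/2}x_i\leq 48/70<1$. By~\eqref{L} and~\eqref{ident}, the left side of~\eqref{cond} is a power series in $x$ with positive coefficients $(\alpha p^j-\beta q^j)/(j(j-1))$, $j\geq2$. Its first term is $(3\cdot2^{i-1}-1)x^2$. So it is enough to show that
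$$(3\cdot 2^{i-1}-1)\,x_i>1-\ln x_i.$$
For $i=8$ this holds because $383/70>5.4>1+4\ln 3>1+\ln 70$. When $i$ increases by $1$, the left side is multiplied by at least $8/7$, and so gains more than $5.4/7>3/4$. The right side gains only $\ln(7/4)<3/4$.

\medskip
{\bf Case 2:} $i\in\{3,5,6,7\}$. Put $M=1/x_i$. Since $\alpha p-\beta q=1$, inequality~\eqref{cond} is equivalent to
$$\rho:=M\Bigl(1-\frac qM\Bigr)^{\beta(M-q)}\Bigl(1-\frac pM\Bigr)^{-\alpha(M-p)}<1.$$
The values are as follows; in each row $p<M$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|l}
i&p&q&M&\rho\\ \hline
3&6&4&7&7\,(3/7)^{6}\,(1/7)^{-3/2}=(3^{12}/7^7)^{1/2}\\
5&14&10&20&20\,(1/2)^{20}\,(3/10)^{-9}=5^{10}/6^9\\
6&22&14&32&32\,(9/16)^{27}\,(5/16)^{-10}=3^{54}/(2^{53}\,10^{10})\\
7&30&22&54&54\,(16/27)^{64}\,(4/9)^{-36}=2^{185}/3^{117}
\end{array}
$$
For the first two rows, $3^{12}=531441<823543=7^7$ and $5^{10}=9765625<10077696=6^9$. For the third, $3^9<2\cdot10^4$ gives $\rho<10^{14}/2^{47}<1$. For the fourth, $3^{12}>524288=2^{19}$ gives $3^{117}>2^{741/4}>2^{185}$.
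\end{proof}

\section{The colors $1$, $2$ and $4$}

The constant below is the one that the argument in~\cite[Section~4]{BKL} produces when McKay's bound is replaced by the trivial bound $n/2$. We reach it more directly.

\begin{lemma}\label{small}
Let $G$ be a cubic graph with $n$ vertices and girth at least $5$. If $C_1,C_2,C_4\subseteq V(G)$ are disjoint and each $C_i$ is $i$-independent, then $|C_1\cup C_2\cup C_4|\leq 13n/18$.
\end{lemma}

\begin{proof}
A set $X\subseteq V(G)$ meets exactly $3|X|-e(X)$ of the $3n/2$ edges, so
\begin{equation}\label{edges}
|X|\leq\frac n2+\frac{e(X)}3.
\end{equation}
We use this three times. First, $e(C_1)=0$, and so $|C_1|\leq n/2$.

Next, let $A=C_1\cup C_2$. Every edge inside $A$ has an end in $C_1$, and this end has no other neighbor in $A$, because $C_1$ is independent and $C_2$ is $2$-independent. Thus the components of $G[A]$ are stars (possibly single vertices), and $e(A)\leq|C_1|$. By~\eqref{edges}, $|A|\leq n/2+n/6=2n/3$.

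Finally, each of these stars sends at most one edge to $C_4$. Indeed, two such edges and a path in the star would form either a path of length at most $4$ between two vertices of $C_4$, or a cycle of length at most $4$ through a vertex of $C_4$. So a star with $t$ vertices accounts for at most $(t-1)+1=t$ edges inside $A\cup C_4$. As $C_4$ is independent, $e(A\cup C_4)\leq|A|$. By~\eqref{edges}, $|A\cup C_4|\leq n/2+2n/9=13n/18$.
\end{proof}

\section{Proof of Theorem 1}

Fix $k\geq4$ and $g>k$. By Corollary~\ref{large}, almost every $G\in\mathcal G_g(n)$ satisfies $c_i(G)<x_in$ for all of the finitely many $i\in[k]\setminus\{1,2,4\}$. Suppose that such a graph has a packing $k$-coloring $C_1,\ldots,C_k$. Then Lemma~\ref{small} and~\eqref{sum} give
$$
n=|C_1\cup C_2\cup C_4|+\sum_{i\in[k]\setminus\{1,2,4\}}|C_i|<\frac{13n}{18}+\frac{29n}{105}=\frac{629n}{630},
$$
a contradiction.\qed

\bigskip
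\noindent
{\bf Remark.} The conclusion holds for every fixed $g\geq3$, and in particular for almost all cubic graphs, as was suggested at the end of~\cite{BKL}. Let $Z$ be the set of vertices within distance $k$ of a cycle of length at most $k$. The expected number of such cycles in $\pi(F)$ is bounded~\cite{B1}, so by Markov's inequality $|Z|\leq\ln n$ for almost every $G\in\mathcal G_g(n)$. Given a packing $k$-coloring, delete $Z$ from each class. The argument for~\eqref{spread} shows that $C_i\setminus Z$ is $i$-spread, so Lemma~\ref{count} applies to it. The proof of Lemma~\ref{small} also applies, since no cycle of length at most $4$ meets $C_4\setminus Z$. Hence $n-\ln n<629n/630$, which is false for large $n$.

\end{document}
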